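\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Sublinear Metric TSP Below Two: A Short Proof via Moats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azarmehr and Behnezhad [arXiv'26] recently proved that the cost of metric
TSP on $n$ points can be estimated within a factor of $2-\delta$ in
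$O(n^{2-\gamma})$ time, for fixed $\delta,\gamma>0$. Their proof glues local
solutions of the dual Cut LP along a Steiner tree.

\smallskip
We give a short combinatorial proof of the same theorem. It takes the
better of two separate lower bounds on the tour, so nothing has to be glued,
and it uses no linear programming.
\end{abstract}

\section{Introduction}

In the sublinear version of the \emph{metric traveling salesperson problem},
an algorithm reads individual distances of an $n$-point metric $(V,d)$ and
must estimate the length $\TSP$ of a shortest tour. The aim is to read far
fewer than the $\Theta(n^2)$ distances that describe the input.

Czumaj and Sohler~\cite{CS} estimate the weight $M$ of a minimum spanning
tree (MST) to any fixed accuracy in $\Ot(n)$ time. Since
\[
  M\le\TSP\le 2M,
\]
this determines $\TSP$ up to a factor arbitrarily close to $2$. One obstacle
to doing better is that the tree itself is out of reach: even a
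constant-factor approximate tree takes $\Omega(n^2)$ queries to
find~\cite{Indyk}. Whether the factor $2$ can be beaten, Problem~71 on
sublinear.info, was settled only recently by Azarmehr and
Behnezhad~\cite{AB}.

\paragraph{Our result.}
We give a simpler proof of their theorem, including its bound on the running
time.

\begin{tcolorbox}[colback=black!5,colframe=black,boxrule=1pt]
\begin{theorem}[Azarmehr and Behnezhad~\cite{AB}]\label{thm:main}
For some absolute constants $\delta,\gamma>0$, there is a randomized
algorithm that takes $O(n^{2-\gamma})$ time and distance queries on every
$n$-point metric, and whose output $\widehat{\TSP}$ satisfies
\[
  \TSP\le\widehat{\TSP}\le(2-\delta)\TSP
\]
with probability at least $2/3$.
\end{theorem}
\end{tcolorbox}

We use two results without proof, the MST estimator of~\cite{CS} and the
vertex cover estimator of Behnezhad~\cite{Beh}. The original proof relies on
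these two papers as well. Our constants are tiny, and we claim no
quantitative improvement.

\paragraph{The earlier proof.}
The algorithm of~\cite{AB} certifies a long tour through one dual solution of
the Cut LP, which has to account for both the large-scale and the small-scale
parts of the MST. It computes a Steiner tree on a set of terminals, maps the
whole metric onto that tree, and cuts the tree into random cells. The
analysis aligns this tree with the MST and treats several kinds of cells
separately.

Our new step is a purely local certificate that is worth $M$ \emph{plus} the
weight of the small subtrees hanging from the MST. Any constant fraction of
hanging weight is therefore enough, and without it a crude test on a small
net is enough. This removes the Steiner tree, the map, the alignment and the
cells, together with LP duality and all LP solvers.

Several ideas of~\cite{AB} remain, and we prove them in the form we need.
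They are the comparison with a shortened MST, the choice among polynomially
separated scales, local access to an MST rooted at a sample, a conflict graph
on unit segments with a cover obtained by moving deletions toward the root,
and the peeling of that graph. The analysis of peeling uses an argument of
Veldt~\cite{Veldt}. Moats as lower bounds for tours go back to J\"unger and
Pulleyblank~\cite{JP}, and ours are defined in the manner of a layering
partition~\cite{CD}.

\paragraph{Prior partial progress.}
Chen, Kannan, and Khanna~\cite{CKK} went below $2$ for graphic metrics and
improved the known factor for $(1,2)$-metrics. Better factors were obtained
in~\cite{BRRS} for both classes and in~\cite{AN} for the second. Chen,
Khanna, and Tan~\cite{CKT} went below $2$ with $\Ot(n^{3/2})$ queries when an
MST is supplied or has unit weights. They also gave a streaming
$1.96$-approximation that greedily collects edges of large \emph{cover
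advantage}. The coloring procedure of Section~\ref{sec:coloring} is their
greedy method.

\paragraph{Lower bounds.}
The factor cannot be brought arbitrarily close to $1$, since some fixed
factor above $1$ requires $\Omega(n^2)$ queries~\cite{CKK}.

\section{Technical Overview}

Since $M$ can be estimated, it is enough to certify $\TSP\ge1.005M$ whenever
$\TSP$ is very close to $2M$.

\subsection{Two Certificates}
Suppose first that the MST $T$ has unit edges and that $d$ is its path
metric. Removing a small set of \emph{ports} breaks $T$ into small
\emph{pieces}, each attached to one or two ports. Call the path between the
two ports of a piece its \emph{spine}, and call the other edges
\emph{hanging}.

A hanging edge cuts off a set that every tour enters and leaves, so it
certifies two units of length. A spine edge cannot certify two units locally,
because the spine might be part of a long cycle. It can, however, certify
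one. Pair the $j$-th spine edge from the left with the $j$-th from the right.
Every tour enters and leaves the set between them, so the pair certifies two
units. We call the sets of both kinds \emph{moats}. Together they show that
\[
  \TSP\;\gtrsim\;(\text{spine weight})+2\,(\text{hanging weight})
  \;\approx\;M+(\text{hanging weight}).
\]
This suffices unless the hanging weight is below about $0.01M$. In that case
nearly all of $T$ lies on paths between a few points. A small net then
already needs a tour of length nearly $2M$, and we can afford to read all
distances within the net.

\subsection{From Trees to General Metrics}
If $\TSP$ is close to $2M$, a greedy procedure finds a set of \emph{red}
edges of small weight such that, after contracting them, distances in $T$
barely exceed those in $d$. The algorithm can run this procedure inside a
piece, which makes the moats of that piece compatible with each other. Moats
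of different pieces may still overlap, and we record this in a conflict
graph. Every independent set of this graph is a valid certificate, and the
red edges yield a small vertex cover. A constant-factor estimate of the
minimum vertex cover is thus all we need.

Finally, moats only account for light edges. Very heavy edges are counted
separately, and we choose a scale at which the edges in between are
negligible.

\section{Preliminaries}

\paragraph{Query Model.}
Reading a distance and performing an arithmetic operation each take unit
time. A \emph{row query} at $v$ reads all distances from $v$. We assume that
$n$ exceeds a large constant, since smaller inputs can be solved exactly, and
that distinct points have positive distance.\footnote{Otherwise let $D\le M$
be the largest distance from some fixed point. If $D=0$, the answer is $0$.
If not, add $D/n^2$ to all distances between distinct points. This changes
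$\TSP$ by a factor of at most $1+1/n$, which is absorbed by the slack in our
constants.} \emph{With high probability} (w.h.p.) means with probability
$1-o(1)$.

\paragraph{Notations and Definitions.}
An edge $e=uv$ has weight $w(e)=d(u,v)$. Edges are ordered by weight, with
ties broken by a fixed rule, and $T$ is the MST for this order. We write
$T[u,v]$ for the path from $u$ to $v$ in $T$, and $T\hull{Y}$ for the
smallest subtree containing $Y\subseteq V$. The length of a shortest tour of
$Y$ is $\TSP(Y)$. By shortcutting, $\TSP(Y)\le\TSP$. For a graph $\Gamma$, we
write $|\Gamma|$ for its number of vertices, $\nu(\Gamma)$ for the size of a
minimum vertex cover, and $\alpha(\Gamma)=|\Gamma|-\nu(\Gamma)$ for its
independence number.

\begin{fact}[\cite{CS}]\label{fact:mst}
For $\xi\in(0,1)$, the MST weight of an $n$-point metric can be estimated
within a factor of $1+\xi$, with probability at least $2/3$, in
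$\Ot(n/\xi^{O(1)})$ time.
\end{fact}

\begin{fact}[{\cite[Theorem~1.3]{Beh}}]\label{fact:vc}
Let $G$ be a graph of average degree $\bar d$, accessed by degree and
neighbor queries, and let $\xi>0$. With $\Ot((\bar d+1)/\xi^2)$ time and
queries, one can compute $\widehat\nu$ such that
$\nu(G)\le\widehat\nu\le2\nu(G)+\xi|G|$ with probability
$1-1/\mathrm{poly}(|G|)$.
\end{fact}

We apply Fact~\ref{fact:mst} with $\xi=1/\log n$ and take the median of
$O(\log n)$ runs. In $\Ot(n)$ time this gives $\hM$ with
$(1-o(1))M\le\hM\le M$ w.h.p. We rescale the metric so that $\hM=n\log n$.
From now on $M=\Ot(n)$ and $n=o(M)$.

\paragraph{Scales.}
Fix the constants
\[
  \eta=10^{-4},\qquad \eps=\eta^2/4,\qquad m=3/\eta,\qquad
  \gamma_0=5^{-m}/200.
\]
The \emph{scales} are the integers $k_1,\dots,k_m$ given by
$k_1=\lceil n^{\gamma_0}\rceil$ and $k_{i+1}=k_i^5$. Every scale $k$ lies
between $n^{\gamma_0}$ and $n^{1/200}$. In particular,
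$\mathrm{poly}(n)\cdot e^{-k}=o(1)$.

At scale $k$, an edge is \emph{light} if its weight is at most $k$. Let $M_k$
be the MST weight of the truncated metric $d_k=\min\{d,k^5\}$. The tree $T$
is minimum for every nondecreasing function of $d$, so $M_k=d_k(T)$. The
scale is \emph{good} if the light edges of $T$ weigh at least $M_k-\eta M$.

\begin{claim}\label{clm:scale}
Some scale is good.
\end{claim}
\begin{proof}
An edge of $T$ of weight $x$ contributes $\min\{x,k_{i+1}\}$ to $M_{k_i}$.
Sum this over the scales $k_i<x$, which are those at which the edge is not
light. The last term is at most $x$. The earlier terms are below $x$ and grow
geometrically, so they total at most $2x$. Hence at some scale the edges that
are not light contribute at most $3M/m=\eta M$.
\end{proof}

\section{Greedy Coloring and the Net}\label{sec:coloring}

Let $T'$ be a spanning tree of a set $W\subseteq V$, and let $\lambda>1$.
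The \emph{$\lambda$-coloring} of $T'$ starts with all edges blue and examines
pairs $u,v\in W$ one at a time, in any order. If the blue edges of $T'[u,v]$
weigh more than $\lambda d(u,v)$, it \emph{selects} the pair and turns these
edges red.

\begin{lemma}\label{lem:coloring}
Let $R$ be the set of red edges at any stage of the coloring.
\begin{enumerate}
\item Every pair examined so far satisfies
  $w(T'[u,v]\setminus R)\le\lambda d(u,v)$.
\item If all pairs have been examined, then
  $\TSP(Y)\ge\frac2\lambda\,w(T'\hull{Y}\setminus R)$ for every nonempty
  $Y\subseteq W$.
\item $\TSP(W)\le 2w(T')-\frac12\left(1-\frac1\lambda\right)w(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds right after the pair is examined, and red edges stay red. For
part 2, each edge of $T'\hull{Y}$ separates $Y$, so it lies on $T'[u,v]$ for
at least two steps $uv$ of any tour of $Y$. Sum part 1 over these steps.

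For part 3, note that the distances of the selected pairs total at most
$w(R)/\lambda$. Keep each selected pair independently with probability $1/2$.
Let $J$ be the set of tree edges that lie on the paths of an odd number of
kept pairs. Then $J\subseteq R$, and each red edge is in $J$ with probability
$1/2$. Take the kept pairs as edges, one copy of $J$, and two copies of
$T'\setminus J$. This multigraph is connected and has even degrees, so it can
be shortcut to a tour. Its expected weight is at most
$w(R)/(2\lambda)+2w(T')-w(R)/2$.
\end{proof}

\begin{corollary}\label{cor:explicit}
In $O(|W|^2)$ time, we can compute $g(W)$ with
$g(W)\le\TSP(W)\le\frac{47}{24}g(W)$.
\end{corollary}
\begin{proof}
Run the $\frac32$-coloring on an MST of $W$, examining all pairs. Let $x$ be
the weight of this tree and $y$ its final blue weight. Then
$g=\max\{x,4y/3\}$ is at most $\TSP(W)$ by part 2, and part 3 gives
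\[
  \TSP(W)\le2x-\frac{x-y}{6}=\frac{11x}{6}+\frac y6\le\frac{47}{24}\,g .
\]
For the running time, find the MST by Prim's algorithm and group the pairs by
their first point. One traversal gives the blue weights of all paths from
that point. We repeat the traversal after each selection, and there are fewer
than $|W|$ selections.
\end{proof}

At scale $k$, the \emph{net} $N_k$ is a maximal set of points at pairwise
distance greater than $k$. Every point is within distance $k$ of $N_k$. Since
$\TSP(N_k)\le2M$, the net has $\Ot(n/k)$ points. We can therefore build it
greedily, and compute $g(N_k)$, in $\Ot(n^2/k)$ time. This is our first lower
bound on $\TSP$.

\section{Piece Decomposition and Local Solutions}\label{sec:moats}

Fix a scale $k$, and from now on let $\lambda=1+\eta$. The second lower bound
uses the following decomposition, which we construct in
Section~\ref{sec:pieces}.

\begin{lemma}[Piece decomposition]\label{lem:pieces}
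Randomized preprocessing in $O(n^2/k)$ time determines a spanning forest
$F\subseteq T$ and a set $P\subseteq V$ of \emph{ports}. Call the components
of $F-P$ \emph{pieces}. The following hold w.h.p.
\begin{enumerate}
\item $|T\setminus F|=O(n/k^5)$ and $|P|=O(n/k^2)$.
\item Each piece has fewer than $k^3$ vertices and is adjacent in $F$ to one
  or two ports.
\item Given $v$, in $O(k^{28}n)$ time we can either report that $v$ is a port
  or find its piece, with all edges of $F$ that meet the piece.
\end{enumerate}
\end{lemma}

\subsection{Moats}
Begin the $\lambda$-coloring of $T$ by examining, in a fixed order, all pairs
that lie in a common piece. We call this the \emph{local pass}. Its effect on
a piece depends only on that piece. Give each edge $e\in T$ the \emph{length}
\[
  \ell(e)=\begin{cases}
    \lfloor w(e)/\lambda\rfloor &
      \text{if $e$ is light and is blue after the local pass,}\\
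    0 & \text{otherwise.}
  \end{cases}
\]
By Lemma~\ref{lem:coloring},
\begin{equation}\label{eq:local}
  \ell(T[u,v])\le d(u,v)\qquad\text{whenever $u$ and $v$ share a piece.}
\end{equation}

For a piece $X$, let $T_X$ be the tree formed by the edges of $F$ that meet
$X$. It consists of $X$ and its ports, and it has at most $k^3$ edges.
Replace each edge $e$ of $T_X$ by a path of $\ell(e)$ \emph{segments},
contracting $e$ if $\ell(e)=0$. The resulting tree has at most $k^4$
segments. The \emph{height} $h(x)$ of a node $x$ of this tree is the number
of segments between $x$ and the nearest port.

For $j\ge1$, a \emph{moat of level $j$} is a connected component of the nodes
of height at least $j$ that contains some vertex of $X$. Moats of different
levels count as different moats. We use two immediate properties.
\begin{itemize}
\item A vertex $u\in X$ lies in exactly $h(u)$ moats. They are nested, and
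  their levels are $1,\dots,h(u)$.
\item Say that a segment \emph{leaves} a moat if exactly one of its ends lies
  in it. Each segment leaves at most one moat, namely the one at the level of
  its higher end. Each moat is left by some segment, so a piece has at most
  $k^4$ moats.
\end{itemize}
Below, $u\in A$ always means that $u$ is a vertex of $V$ lying in the moat
$A$. If $A$ has level $j$, its \emph{radius} at $u\in A$ is
$r_A(u)=h(u)-j+1$. This is the number of moats around $u$ of level at least
$j$.

\subsection{The Conflict Graph}
The vertices of the \emph{conflict graph} $\Gamma$ are the moats of all
pieces. Two moats $A$ and $B$ are adjacent if they belong to different pieces
and
\[
  r_A(u)+r_B(v)>d(u,v)\qquad\text{for some $u\in A$ and $v\in B$.}
\]

\begin{lemma}\label{lem:sound}
$\TSP\ge M-M_k+2\alpha(\Gamma)-k^5$.
\end{lemma}
\begin{proof}
Let $I$ be a maximum independent set, and let $Y$ be the set of vertices that
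lie in some moat of $I$. For $u,v\in Y$, let $s(u,v)$ be the number of moats
of $I$ that contain exactly one of them. We claim that $s(u,v)\le d_k(u,v)$.

First, $s(u,v)\le h(u)+h(v)\le k^5$. If $u$ and $v$ share a piece, every moat
counted is left by a segment between them, so $s(u,v)\le d(u,v)$ by
\eqref{eq:local}. Otherwise, let $A$ and $B$ be the moats of $I$ of lowest
level around $u$ and $v$, respectively. They are not adjacent, so
$s(u,v)\le r_A(u)+r_B(v)\le d(u,v)$. This proves the claim.

At most $k^4$ moats of $I$ contain all of $Y$, and a tour of $Y$ enters and
exits each of the others. Shortcutting an optimal tour $H$ of $V$ to $Y$
therefore gives $d_k(H)\ge2|I|-k^5$. Moreover, $d-d_k$ is a nonnegative
nondecreasing function of $d$, and $H$ contains a spanning tree. Hence
$(d-d_k)(H)\ge(d-d_k)(T)=M-M_k$. Adding the two bounds proves the lemma.
\end{proof}

\section{Analysis of the Conflict Graph}

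We now show that $\Gamma$ has many vertices and a small vertex cover when the
optimal tour is long and the net does not reveal it.

\begin{lemma}\label{lem:complete}
Suppose that $\TSP\ge(2-\eps)M$, that $k$ is good, and that
$\TSP(N_k)\le1.98M$. Then
\[
  2|\Gamma|\ge M_k+(0.01-5\eta)M-o(M)
  \qquad\text{and}\qquad
  \nu(\Gamma)\le\eta M+o(M).
\]
\end{lemma}

For the analysis only, continue the coloring of $T$ after the local pass by
examining all pairs in $V$. Let $R$ be the final set of red edges. In this
section, colors refer to this final coloring. Part 3 of
Lemma~\ref{lem:coloring} gives
\[
  w(R)\le\frac{2\eps M}{1-1/\lambda}=\frac{\eta\lambda}{2}M\le\eta M .
\]
For $E\subseteq T$, put $b(E)=w(E\setminus R)/\lambda$. Then, for all
$u,v\in V$ and all $E\subseteq T$,
\begin{equation}\label{eq:blue}
  b(T[u,v])\le d(u,v)\qquad\text{and}\qquad b(E)\ge w(E)-2\eta M .
\end{equation}
Also $\ell(e)\ge b(e)-1$ for every light edge $e$, and $\ell(e)\le b(e)$ for
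every blue edge $e$.

\subsection{Counting Moats}

\begin{claim}\label{clm:count}
$2|\Gamma|\ge\ell(T)+\ell(T\setminus T\hull{P})-O(n/k)$.
\end{claim}
\begin{proof}
Fix a piece $X$. Its \emph{spine} is the path in $T_X$ between its two ports,
or just its port if it has only one. Let $t$ be the number of segments on the
spine and $t'$ the number of other segments.

Heights increase as we move away from the spine, so the subtree beyond a
segment off the spine is a moat. This gives $t'$ moats that avoid the spine.
Next, for $1\le j\le(t-k)/2$, the spine nodes of height at least $j$ form a
path of at least $k$ segments. This path contains a vertex of $X$, because no
edge has length more than $k$. It therefore lies in a moat of level $j$,
which gives at least $t/2-k$ further moats.

We have $t+t'=\ell(T_X)$, and $t'\ge\ell(T_X\setminus T\hull{P})$ since the
spine lies in $T\hull{P}$. So twice the number of moats of $X$ is at least
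$\ell(T_X)+\ell(T_X\setminus T\hull{P})$, minus $2k$ if $X$ has two ports.

Now sum over the pieces. Since $F$ is a forest, fewer than $|P|$ pieces have
two ports, and fewer than $|P|$ edges of $F$ join two ports. Every other edge
of $F$ lies in exactly one $T_X$. The total loss is thus
$O(k|P|+k|T\setminus F|)=O(n/k)$.
\end{proof}

\begin{claim}\label{clm:hanging}
$\ell(T)\ge M_k-3\eta M-o(M)$ and
$\ell(T\setminus T\hull{P})\ge(0.01-2\eta)M-o(M)$.
\end{claim}
\begin{proof}
The light edges of $T$ weigh at least $M_k-\eta M$. The first bound follows
from \eqref{eq:blue}, since rounding loses at most $n=o(M)$.

For the second bound, part 2 of Lemma~\ref{lem:coloring} gives
$b(T\hull{N_k})\le0.99M$. Each port is within distance $k$ of a net point. By
\eqref{eq:blue}, adding the tree path between them increases $b$ by at most
$k$. Hence $b(T\hull{N_k\cup P})\le0.99M+k|P|$, and the set
$E=T\setminus T\hull{N_k\cup P}$ satisfies
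\[
  b(E)\ge(0.01-2\eta)M-o(M).
\]
Every $e\in E$ is light. Indeed, one side of $T-e$ has no net point, so some
edge of weight at most $k$ crosses this cut, and $e$ is a lightest edge
across it. Thus $\ell(T\setminus T\hull{P})\ge\ell(E)\ge b(E)-n$.
\end{proof}

\subsection{Covering the Conflicts}

\begin{claim}\label{clm:cover}
$\nu(\Gamma)\le w(R)+O(n/k)$.
\end{claim}
\begin{proof}
A piece is \emph{intact} if no edge of $T\setminus F$ meets it. Only
$O(n/k^5)$ pieces are not intact, and we put all of their $O(n/k)$ moats in
the cover.

Give each segment the color of its edge. For a vertex $u$ of a piece, let
$h^*(u)$ be the smallest number of blue segments on a path from $u$ to a port
of that piece. If $u$ and $v$ lie in different intact pieces $X$ and $X'$,
then $T[u,v]$ begins with a path in $T_X$ from $u$ to a port and ends with a
path in $T_{X'}$ from a port to $v$. These two paths share no edge, so
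\eqref{eq:blue} gives
\[
  h^*(u)+h^*(v)\le d(u,v).
\]
Call a moat $A$ \emph{oversized} if $r_A(u)>h^*(u)$ for some $u\in A$. By the
last inequality, every conflict between intact pieces involves an oversized
moat. Adding the oversized moats therefore completes the cover, and it
remains to count them.

Call a moat \emph{red} if a red segment leaves it. There are at most
$\ell(R)\le w(R)$ red moats. A path from $u$ to a port leaves each of the
$h(u)$ moats around $u$, each time by a different segment. So if $\rho$ of
these moats are red, then $h^*(u)\ge h(u)-\rho$. If $A$ has level $j$ and is
oversized at $u$, we obtain $h(u)-j+1>h(u)-\rho$, that is, $\rho\ge j$.

Charge $A$ to the $j$-th red moat $B$ around $u$, counting in order of
increasing level. The level of $B$ is at least $j$, so $A$ encloses $B$. We
can recover $A$ from $B$: the number of red moats enclosing $B$, including
$B$ itself, is $j$, and $A$ is the moat of level $j$ that encloses $B$. Hence
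each red moat is charged at most once.
\end{proof}

Claims~\ref{clm:count} and~\ref{clm:hanging} give the first bound of
Lemma~\ref{lem:complete}, and Claim~\ref{clm:cover} gives the second.

\section{Subquadratic Implementation}

The algorithm is as follows.

\begin{tcolorbox}[colback=white,colframe=black,boxrule=1pt]
\begin{enumerate}
\item Compute $\hM$ and rescale the metric.
\item For each scale $k$:
  \begin{enumerate}
  \item Compute the net $N_k$ and the value $g(N_k)$.
  \item Apply Fact~\ref{fact:mst} to $d_k$ to obtain $\hM_k$ with
    $M_k\le\hM_k\le(1+o(1))M_k$ w.h.p.
  \item Run the preprocessing of Lemma~\ref{lem:pieces}, and compute the
    estimate $\halpha$ of Lemma~\ref{lem:estimate}.
  \item Set $L_k=\hM-\hM_k+2\halpha-k^5$.
  \end{enumerate}
\item Let $L$ be the largest of $\hM$ and all the values $g(N_k)$ and $L_k$.
  Return $(2-\eps/2)L$.
\end{enumerate}
\end{tcolorbox}

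\begin{lemma}\label{lem:estimate}
Given a decomposition with the properties in Lemma~\ref{lem:pieces}, we can
compute in $\Ot(n^2/k)$ time a number $\halpha$ such that
\begin{enumerate}
\item $\halpha\le\alpha(\Gamma)$ w.h.p., and
\item $\halpha\ge|\Gamma|-22\nu(\Gamma)-4n/k$ with probability at least
  $0.9-o(1)$.
\end{enumerate}
\end{lemma}

We first derive the theorem, and then prove Lemmas~\ref{lem:pieces}
and~\ref{lem:estimate}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are constantly many scales, so the algorithm takes
$\Ot(n^{2-\gamma_0})$ time, and all its high-probability guarantees hold
together w.h.p. (A run that exceeds this time bound is stopped and counted as
a failure.) Corollary~\ref{cor:explicit} and Lemma~\ref{lem:sound} then give
$L\le\TSP$. We show that $\TSP\le(2-\eps/2)L$ with probability at least
$0.9-o(1)$. The theorem follows with $\delta=\eps/2$ and $\gamma=\gamma_0/2$.

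If $\TSP<(2-\eps)M$, this holds because $L\ge\hM\ge(1-o(1))M$. Otherwise, let
$k$ be a good scale, which exists by Claim~\ref{clm:scale}. If
$\TSP(N_k)>1.98M$, then $g(N_k)\ge\frac{24}{47}\cdot1.98M>1.01M$. If not,
Lemmas~\ref{lem:complete} and~\ref{lem:estimate} give, with probability at
least $0.9-o(1)$,
\[
  L_k\ge M-M_k+2|\Gamma|-44\nu(\Gamma)-o(M)
     \ge(1.01-49\eta)M-o(M)\ge1.005M .
\]
In either case $\TSP\le2M\le1.991L$.
\end{proof}

\subsection{Ports and Access to Pieces}\label{sec:pieces}

This section proves Lemma~\ref{lem:pieces}.

\paragraph{Constructing $F$.}
Put each vertex in a set $S$ independently with probability $k^{-5}$, so that
$1\le|S|\le2n/k^5$ w.h.p. Run Kruskal's algorithm in thought, and let $F$
consist of the edges of $T$ except those that merge two components both
meeting $S$. Exactly $|S|-1$ edges are omitted, so $F$ has $|S|$ components.
No path in $F$ joins two vertices of $S$, since the last of its edges to be
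added would have been omitted. Hence every component of $F$ contains exactly
one vertex of $S$.

Let $G_e$ be the graph of all edges that precede $e$ in the order. An edge
$e$ is in $F$ if and only if, for one of its ends, the component of that end
in $G_e$ contains neither the other end nor a vertex of $S$.

A fixed set of at least $k^6$ vertices avoids $S$ with probability at most
$e^{-k}$. So w.h.p.\ $S$ meets every component of every $G_e$ that has at
least $k^6$ vertices, and it meets the $k^6$ nearest neighbors of every
vertex. By the first property, we can test whether $e\in F$ by searching
$G_e$ from each end of $e$ and giving up after $k^6$ vertices. With one row
query per vertex, this takes $O(k^6n)$ time.

\paragraph{Listing the Edges of $F$.}
In $O(n|S|)$ time, find for every $u\notin S$ its first edge $e_u$ into $S$.
We say that $u$ \emph{nominates} the edges at $u$ up to and including $e_u$.
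Every edge $e\in F$ is nominated by the end whose component in $G_e$ avoids
$S$. Each vertex nominates at most $k^6$ edges.

A \emph{hub} is a vertex incident to more than $k^8$ nominated edges. There
are at most $2n/k^2$ hubs. A row query at $v$ reveals all nominated edges at
$v$, and so tells us whether $v$ is a hub. If it is not, testing these edges
lists the edges of $F$ at $v$ in $O(k^{14}n)$ time.

\paragraph{Constructing $P$.}
Let $Q$ consist of $S$, the hubs, and a new sample that contains each vertex
independently with probability $k^{-2}$. Then $|Q|=O(n/k^2)$ w.h.p. Deleting
at most two edges from $F$ can produce only $O(n^3)$ different components. By
a union bound, w.h.p.
\begin{equation}\label{eq:hit}
  \text{every such component with at least $k^3$ vertices meets $Q$.}
\end{equation}
A \emph{branch} at $x$ is a component of $F-x$ that contains a neighbor of
$x$. Let $P$ consist of $Q$ and all vertices at which three or more branches
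meet $Q$. The added vertices have degree at least three in a forest whose
leaves lie in $Q$, so $|P|\le2|Q|$. This proves part 1.

A branch at $x$ that contains a port $p$ also meets $Q$. Indeed, either
$p\in Q$, or some branch at $p$ meets $Q$ and avoids $x$. Now if a piece were
adjacent to three ports, the paths between them would meet at a vertex of the
piece, and that vertex would be a port. So a piece is adjacent to at most two
ports, and to at least one because $S\subseteq P$. It is thus a component of
$F$ after at most two edge deletions. Since it avoids $Q$, it has fewer than
$k^3$ vertices by \eqref{eq:hit}. This proves part 2.

\paragraph{Recovering a Piece.}
To decide whether a branch meets $Q$, search it until it is exhausted, a
vertex of $Q$ appears, or $k^3$ vertices have appeared. By \eqref{eq:hit},
the answer is yes exactly in the last two cases. The search never lists the
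edges of a hub, so it takes $O(k^{17}n)$ time. A vertex outside $Q$ has at
most $k^8$ branches, so membership in $P$ can be tested in $O(k^{25}n)$ time.
Finally, a search from $v$ that stops at ports finds the piece of $v$ with
$O(k^3)$ such tests. This proves part 3. \qed

\subsection{Estimating $\alpha(\Gamma)$}

This section proves Lemma~\ref{lem:estimate}. We remove a few moats so that
the remaining graph has short adjacency lists that we can compute, and then
apply Fact~\ref{fact:vc}.

Let $\U=V\times\{1,\dots,k^4\}$. The \emph{names} of a moat $A$ are the pairs
$(u,r_A(u))$ with $u\in A$, and the lexicographically first one is its
\emph{main name}. Each element of $\U$ names at most one moat. The
\emph{shadow} of a moat $A$ of a piece $X$ is
\[
  \{(v,r)\in\U:\ v\notin X\text{ and }r_A(u)+r>d(u,v)\text{ for some }u\in A\}.
\]
The neighbors of $A$ in $\Gamma$ are exactly the moats that have a name in
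its shadow.

To \emph{open} $(u,r)\in\U$, we recover the piece of $u$, run the local pass
on it, and make row queries at its vertices. In $O(k^{28}n)$ time, this tells
us whether $(u,r)$ names a moat and, if so, gives all names of that moat and
its shadow.

\paragraph{Peeling Phase.}
Initially no element of $\U$ is marked. A moat is \emph{live} if none of its
names is marked, and \emph{dead} otherwise. Draw $\lceil n/k^{29}\rceil$
independent uniform elements of $\U$ and open them in turn. Whenever a draw
is the main name of a live moat, mark the whole shadow of that moat. This
kills exactly its live neighbors. The phase takes $O(n^2/k)$ time. Afterwards,
call a live moat \emph{crowded} if its shadow has more than $k^{39}$ unmarked
elements.

\begin{claim}\label{clm:peel}
The expected number of dead moats is at most $2\nu(\Gamma)$, and w.h.p.\ at
most $n/k$ moats are crowded.
\end{claim}
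\begin{proof}
Fix a minimum vertex cover $C$. Before a draw, let $x$ be the number of edges
of $\Gamma$ that join a live moat in $C$ to a live moat outside $C$. Each
live moat is drawn with probability $1/|\U|$, and a moat outside $C$ has all
its neighbors in $C$. In expectation, the draw therefore kills exactly
$x/|\U|$ moats outside $C$ and at least $x/|\U|$ moats in $C$. Summing over
the draws bounds the expected number of deaths outside $C$ by $|C|$, which
proves the first statement.

As long as an element of $\U$ lies in the shadows of more than $k^{34}$ live
moats, each draw marks it with probability at least $k^{34}/|\U|=k^{30}/n$.
Dead moats stay dead. So the probability that the element ends up unmarked
and still lies in that many live shadows is at most $e^{-k}$. W.h.p.\ this
happens to no element, and then at most $|\U|k^{34}/k^{39}=n/k$ moats are
crowded.
\end{proof}

\paragraph{Final Estimate $\halpha$.}
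Let $\Gamma'$ be the subgraph induced by the live moats that are not crowded.
We regard it as a graph on $\U$ by placing each moat at its main name and
leaving all other elements isolated. The symbol $|\Gamma'|$ still denotes its
number of moats.

Opening an element tells us whether it names a moat of $\Gamma'$. Such a moat
has degree at most $k^{39}$, and we find its neighbors in $O(k^{67}n)$ time
by opening the unmarked elements of its shadow. Fact~\ref{fact:vc} with
$\xi=k^{-5}$ makes $\Ot(k^{49})$ queries and w.h.p.\ returns $\widehat\nu$
with
\[
  \nu(\Gamma')\le\widehat\nu\le2\nu(\Gamma')+n/k .
\]
By Hoeffding's inequality, opening $\Ot(k^{10})$ uniform elements of $\U$
gives $z$ with $|\Gamma'|-2n/k\le z\le|\Gamma'|$ w.h.p. The two steps take
$\Ot(k^{116}n)$ time, which is $\Ot(n^2/k)$ because $k\le n^{1/200}$.

Return $\halpha=z-\widehat\nu$. Then w.h.p.\
$\halpha\le\alpha(\Gamma')\le\alpha(\Gamma)$. By Claim~\ref{clm:peel} and
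Markov's inequality, $|\Gamma'|\ge|\Gamma|-20\nu(\Gamma)-n/k$ with
probability at least $0.9-o(1)$. Since $\nu(\Gamma')\le\nu(\Gamma)$, this
gives $\halpha\ge|\Gamma|-22\nu(\Gamma)-4n/k$. \qed

\section*{AI Disclosure}
This manuscript, including its proofs, was produced by an AI system (Claude)
starting from~\cite{AB}. It has not been independently refereed.

\end{document}
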